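\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{Stochastic domination for Gaussian percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the excursion sets of a smooth stationary Gaussian field on $\R^d$, $d\ge2$, are stochastically sandwiched between those of a finitely dependent field, after an arbitrarily small change of level. This holds for convolution kernels with an integrable radial majorant and non-zero integral, with no positivity or symmetry assumption, and it answers a question of Severo. For crossing events, the comparison extends to non-negative kernels with decay exponent $\beta>d-\frac12$, the range he conjectured. For smooth positively correlated fields, summability of the covariance is sufficient and its integrability is necessary. We also show that a bound on the spectral density, with no rate of decay for the covariance, makes the set of large values of a field dominated by Bernoulli percolation.
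\end{abstract}

\section{Introduction}

A basic principle of Gaussian percolation is that a field with short-range correlations should behave like a finitely dependent one. It underlies the box-crossing estimates of \cite{BG17}, the planar sharpness theorem of \cite{MV20}, and the construction of unbounded nodal hypersurfaces in \cite{DRRV23}. In these works the field is coupled with a truncation whose range grows with the region under study. A truncation of fixed range cannot be used in this way, because it differs from the field by a large amount somewhere in every large enough region.

Severo \cite{Sev21}, building on \cite{DGRS23}, found a way to use a fixed range. For non-negative kernels decaying like $|x|^{-\beta}$ with $\beta>d$, he compared the probabilities of box crossings for the field and for its truncation at slightly different levels, uniformly in the box. He deduced sharpness of the phase transition in all dimensions, and raised two questions about the comparison itself \cite[Section 1.3]{Sev21}. Does it hold for every increasing event, so that it is a stochastic domination? For crossing events, does it hold whenever $\beta>d-\frac12$?

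We answer both questions positively. In the first one we also remove the positivity of the kernel, and we determine the range of validity among positively correlated fields. As a result, any monotone estimate for the finitely dependent model passes to the field, in infinite volume and without an error term.

The proofs rest on two ideas. The first concerns an interpolation scheme like that of \cite{Sev21}. There, each local surgery that fails is followed by a reduction in the size of the pivotal region, which uses connectivity and the FKG inequality. We let the region grow instead. Each failure has a very small probability, and this pays for a more expensive surgery in a larger region. The affordable cost grows geometrically while the volume grows polynomially, so the procedure converges. The second idea is to mark the large values of a Gaussian field at random, in such a way that the field remains even and uniformly log-concave given the marks.

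Other ways of handling the dependence are known. Muirhead proved subcritical sharpness for strongly correlated fields having a finite-range decomposition \cite{Mui22}, as well as a general sprinkled decoupling inequality \cite{Mui23}. Vernotte \cite{Ver25} applied the domination theorem of \cite{LSS97} to a renormalized truncation of the field. Connection and disconnection probabilities of strongly correlated models are studied in \cite{MS22} and \cite{CMN26}. To our knowledge, no stochastic comparison between a smooth field of infinite range and its truncation was available.

\subsection{Global comparison}

Let $f$ be a stationary, centered, continuous Gaussian field on $\R^d$, $d\ge2$, with covariance $\kappa(x)=\E[f(0)f(x)]$. We write $\cE(\ell)=\{f\ge-\ell\}$, and $\ell_c$ for the infimum of the levels at which $\cE(\ell)$ has an unbounded component with positive probability. Set $\Lambda_r=[-r,r]^d$, and call $Q_z=z+[0,1)^d$, $z\in\Z^d$, the unit cubes. The following hypothesis depends on a parameter $k\in\{d-1,d\}$.

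\begin{assumption}\label{ass}
We have $f=q\star W=\sum_{i=1}^m q_i\star W_i$, where the $W_i$ are independent white noises and $q\in C^1(\R^d;\R^m)$ satisfies:
\begin{enumerate}
\item[(i)] $|q(x)|+|\nabla q(x)|\le\bar q(|x|)$ for a bounded non-increasing function $\bar q$ with
\[\int_1^\infty\bar q(r)\,r^{\frac{d+k}2-1}\,dr<\infty;\]
\item[(ii)] $q_1\ge0$, and $q_1$ is not identically zero.
\end{enumerate}
\end{assumption}

If $\bar q(r)=C(1+r)^{-\beta}$, then (i) means $\beta>d$ when $k=d$, and $\beta>d-\frac12$ when $k=d-1$. The case $m=1$ covers the fields of \cite{Sev21}, among them the Bargmann--Fock field. We allow several components because, for $k=d$, any scalar kernel satisfying (i) and $\int q\ne0$ defines a field that satisfies Assumption~\ref{ass} with $m=2$ (Lemma~\ref{lem:signed}). In particular $\kappa$ may change sign.

Fix a smooth radial $\chi:\R^d\to[0,1]$, equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac12$. For $\eps\in(0,1]$ put
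\[f_N=\big(q\,\chi(\cdot/N)\big)\star W,\qquad f_N^\eps(x)=f_N\big(\eps\lfloor x/\eps\rfloor\big),\qquad f_N^0=f_N.\]
A \emph{$\delta$-noise} is a random function $T:\R^d\to\{-\infty,0,+\infty\}$, independent of the Gaussian fields and constant on the cubes $x+[0,\frac1n)^d$, $x\in\frac1n\Z^d$, for some $n\ge1$. We require that its restrictions to the unit cubes be independent, and that each vanish with probability at least $1-\delta$. The field $f_N^\eps+T$ is finitely dependent.

For random functions $u,u':\R^d\to[-\infty,\infty]$ we write $u\preceq_Lu'$ if $\E F(u)\le\E F(u')$ for every continuous increasing function $F$ of finitely many of the clipped values $(-L)\vee u(x)\wedge L$. For the fields compared below, which are determined by their values at rational points, Strassen's theorem \cite{KKO77} then gives a coupling such that almost surely
\begin{equation}\label{eq:coupling}
\{u\ge-\ell\}\subset\{u'\ge-\ell\}\qquad\text{for all }|\ell|<L.
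\end{equation}

\begin{definition}
A \emph{crossing event} is the event that a subset of $\R^d$ contains a path in $D$ from $S_1$ to $S_2$. Here $D$ is compact and convex, $S_1$ and $S_2$ are closed and disjoint, and $\partial D\cup\partial S_1\cup\partial S_2$ is covered by $10d$ hyperplanes.
\end{definition}

Crossings of boxes and of annuli, in space or in a slab, are of this form.

\begin{theorem}[Global comparison]\label{thm:main}
Let Assumption~\ref{ass} hold and let $\eta\in(0,1]$. There is $N_0$ such that for all integers $N\ge N_0$ and all $L\ge1$, the following holds for all sufficiently small $\eps,\delta\ge0$ and every $\delta$-noise $T$.
\begin{enumerate}
\item[(a)] If $k=d$, then
\[f_N^\eps+T-\eta L\ \preceq_L\ f\ \preceq_L\ f_N^\eps+T+\eta L.\]
\item[(b)] If $k=d-1$, then for every crossing event $A$ and every $|\ell|<L$,
\[\P\big[\{f_N^\eps+T\ge-\ell+\eta L\}\in A\big]\le\P[\cE(\ell)\in A]\le\P\big[\{f_N^\eps+T\ge-\ell-\eta L\}\in A\big].\]
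\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:coupling}, part (a) shows that the threshold level of \emph{any} increasing property of $\cE(\ell)$, if finite, is the limit of the thresholds of the truncated models. It also supplies a substitute for the finite-energy property, which analytic fields lack: for all $s>0$ and $L\geq1$ there is $\delta>0$ such that $f-s\preceq_Lf+T\preceq_Lf+s$ for every $\delta$-noise $T$. Indeed, compare $f$ with $f_N$, add $T$ to both sides, and then compare $f_N+T$ with $f$.
\end{remark}

Part (b) extends the sharpness theorem of \cite{Sev21} to a range in which the covariance need not be integrable. It gives the surface-order upper bound on disconnection predicted there for $\beta>d-\frac12$.

\begin{corollary}\label{cor:sharp}
Suppose that $f$ satisfies \cite[Assumption 1.1]{Sev21} with $\beta>d-\frac12$. That is, $f=q\star W$, where $q\ge0$ is non-zero, scalar and $C^3$, has derivatives up to order three in $L^2$, is invariant under the symmetries of $\Z^d$ fixing the origin, and satisfies $|q|+|\nabla q|=O(|x|^{-\beta})$.
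\begin{itemize}
\item For $\ell<\ell_c$, the probability that $\cE(\ell)$ connects $\Lambda_1$ to $\partial\Lambda_R$ is at most $Ce^{-cR}$.
\item For $\ell>\ell_c$, the set $\cE(\ell)$ percolates in some slab $\R^2\times[0,M]^{d-2}$, and the probability that $\Lambda_R$ meets no unbounded component is at most $Ce^{-cR^{d-1}}$.
\end{itemize}
The constants may depend on $\ell$.
\end{corollary}

\begin{proof}
For $\eps=1/n$, the truncated, discretized and noised model $\omega(\cdot)$ of \cite{Sev21} is a translate of $\{f_N^\eps+T\ge-\,\cdot\,\}$ for a suitable noise $T$. By \cite[Theorem 1.4]{Sev21}, it satisfies both conclusions relative to its own critical level. Take $0<4s<|\ell-\ell_c|$ and $L=|\ell|+4s+1$, and choose $\omega$ by Theorem~\ref{thm:main}(b) with $\eta L=s$.

Apply the comparison to annuli whose outer radius tends to infinity. Since $\cE(t)$ is closed, percolation of $\omega(t)$ implies that of $\cE(t+s)$. Since a connected subset of $\cE(t)$ lies in a path component of $\cE(t+s)$, percolation of $\cE(t)$ implies that of $\omega(t+2s)$. Hence $\ell+s$ is strictly subcritical for $\omega$ if $\ell<\ell_c$, and $\ell-s$ is strictly supercritical for $\omega$ if $\ell>\ell_c$. A further application of the comparison, to annuli in space and in the slab, transfers the conclusions to $\cE(\ell)$. Percolation in the slab is almost sure by ergodicity.
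\end{proof}

\subsection{Spectral criteria}

Our next results do not use a convolution kernel. When $\kappa(x)=\int e^{i\xi\cdot x}\rho(\xi)\,d\xi$, we call $\rho$ the spectral density and put
\[\|\rho\|_*=\operatorname*{ess\,sup}_\xi\,(1+|\xi|)^{2d+3}|\rho(\xi)|.\]
The weight only ensures smoothness of the field. Let $T_\delta$ be the noise that equals $+\infty$ on each unit cube independently with probability $\delta$, and $0$ elsewhere.

\begin{theorem}[Bernoulli domination]\label{thm:bernoulli}
There is $c=c(d)>0$ such that if $\|\rho\|_*\le1$ and $M>0$, then $\{z\in\Z^d:\sup_{Q_z}|f|>M\}$ is stochastically dominated by Bernoulli percolation with parameter $1\wedge2e^{-cM^2}$.
\end{theorem}

This applies, for example, to band-limited random waves, whose covariance oscillates and is not integrable. Peierls-type estimates for Gaussian excursion sets go back to \cite{MS83}, but such estimates do not in general imply domination.

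Let $\mathcal P_A$ be the class of fields with $\kappa\ge0$, $\kappa(0)\ge1/A$, $\|\rho\|_*\le A$ and $\sum_z\sup_{Q_z}\kappa\le A$.

\begin{theorem}[Positively correlated fields]\label{thm:positive}\leavevmode
\begin{enumerate}
\item[(a)] There are $c,C>0$, depending on $A$ and $d$, with the following property. If $f,\tilde f\in\mathcal P_A$ and $0<D:=\|\rho-\tilde\rho\|_*\le c$, then for every $L\ge1$,
\[\tilde f-\eta L\preceq_Lf\preceq_L\tilde f+\eta L,\qquad\eta=C\sqrt{D\log(1/D)}.\]
\item[(b)] If $f\in\mathcal P_A$ and $\rho(\xi)=o(|\xi|^{-2d-3})$, then for every $\eta>0$ these inequalities hold for some positively correlated stationary Gaussian field $\tilde f$ of finite range.
\item[(c)] If $\kappa\ge0$ and $\int\kappa=\infty$, then for no $\ell\in\R$ does $\cE(\ell)$ dominate a finitely dependent random set $\omega$ with $\inf_{z\in\Z^d}\P[z\in\omega]>0$.
\end{enumerate}
\end{theorem}

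Part (a) gives one modulus of continuity, in terms of the spectral density, for all monotone thresholds in a bounded range, including $\ell_c$. Part (c) shows that the exponent $d$ in Theorem~\ref{thm:main}(a) cannot be lowered.

If the sprinkling is allowed to include a sparse Bernoulli set, no rate of decay is needed at all.

\begin{corollary}\label{cor:continuous}
Suppose that $\rho$ is continuous, $\rho(0)>0$ and $\rho(\xi)=o(|\xi|^{-2d-3})$. For all $s,\delta\in(0,1)$ and $L\ge1$, there is a stationary Gaussian field $\tilde f$ of finite range such that
\[\tilde f-s-T_\delta\preceq_Lf\preceq_L\tilde f+s+T_\delta.\]
\end{corollary}

\subsection{Open questions}

All our comparisons use sprinkling, and so they say nothing about the critical level itself. Absence of percolation at criticality has recently been announced for Bernoulli percolation \cite{KN24,OAI26}. We have not been able to prove it for the Bargmann--Fock field in dimension $d\ge3$. Monochromatic random waves, which have no spectral density, are also outside the scope of this paper.

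We do not know whether $T_\delta$ can be removed from Corollary~\ref{cor:continuous}. If it can, continuity of the spectral density would replace summability of the covariance as the natural hypothesis.

\paragraph{Notation.} Constants $c,C\in(0,\infty)$ may change from line to line, while numbered constants are fixed. In Sections 2 and 3 they depend only on $d$, $k$, $q$, $\bar q$ and $\chi$. In particular they do not depend on $N$, on $L$, or on the event under study.

\section{Gaussian estimates and signed kernels}

Let $p$ be a $C^1$ kernel with $\|p\|_2+\|\nabla p\|_2\le\sigma$. The canonical metric of $p\star W$ is at most $\sigma|x-y|$, so the Dudley and Borell--TIS inequalities \cite{AT07} give
\begin{equation}\label{eq:sup}
\P\Big[\sup_{\Lambda_1}|p\star W|>t\Big]\le2e^{-ct^2/\sigma^2}.
\end{equation}
Assumption~\ref{ass} implies $\bar q(r)=O(r^{-(d+k)/2})$, so $q$ and $\nabla q$ are in $L^2$. By \eqref{eq:sup}, $f_N\to f$ locally uniformly in probability, and
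\begin{equation}\label{eq:local}
\P\Big[\sup_{\Lambda_1}|f_{2N}-f_N|>t\Big]\le2e^{-ct^2/\sigma_N^2},\qquad\sigma_N:=N^{d/2}\,\bar q(N/4).
\end{equation}
We use the Cameron--Martin formula \cite{Jan97} in the following form: for $X\ge0$ measurable and $g\in L^2$,
\begin{equation}\label{eq:CM}
\E[X(W)]=\E\big[X(W+g)\,e^{-W(g)-\frac12\|g\|_2^2}\big].
\end{equation}

\begin{lemma}\label{lem:signed}
Let $q$ be a scalar $C^1$ kernel satisfying Assumption~\ref{ass}(i) with $k=d$, and suppose $\int q\ne0$. Then $q\star W$ has the law of a field satisfying Assumption~\ref{ass} with $k=d$ and $m=2$.
\end{lemma}

\begin{proof}
Let $u^*(r)=\operatorname{ess\,sup}_{|y|\ge r}|u(y)|$ and $\|u\|=\int u^*(|x|)\,dx$. We have
\[(u\star v)^*(r)\le\|u\|_1\,v^*(r/2)+\|v\|_1\,u^*(r/2),\]
and therefore $\|u\star v\|\le2^{d+1}\|u\|\|v\|$.

We may assume $\int q=1$. Write $q=q_0+p$, where $p=q1_{|x|>R}$ and $R$ is so large that $\|p\|\le2^{-d-4}$. For $t$ large, $g_0(x)=e^{-|x|/t}$ satisfies $q_0\star g_0\ge\frac34g_0$. The series
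\[g=\sum_{n\ge0}(2|p|)^{\star n}\star g_0\]
converges for $\|\cdot\|$, and it satisfies $q_0\star g\ge\frac34g$ and $|p|\star g\le\frac12g$. Hence $q\star g\ge\frac14g>0$.

Multiply $g$ by a small positive constant, and let $\check g(x)=g(-x)$. Then
\[w=\sum_{n\ge1}(-1)^n\binom{1/2}{n}(g\star\check g)^{\star n}\]
converges for $\|\cdot\|$, and $(1+\hat w)^2=1-|\hat g|^2$. The kernels $q_1=q\star g$ and $q_2=q+q\star w$ satisfy Assumption~\ref{ass}, and $|\hat q_1|^2+|\hat q_2|^2=|\hat q|^2$.
\end{proof}

\section{Interpolation scheme}

In this section we prove Theorem~\ref{thm:main}. Fix $L\ge1$. By a \emph{box} we mean a set $x+[-r,r)^d$ with $x\in\Z^d$ and $r$ a positive integer. A \emph{test function} is one of the following.
\begin{itemize}
\item If $k=d$: a continuous increasing function $F(u)\in[0,1]$ of finitely many clipped values of $u$.
\item If $k=d-1$: the indicator $F(u)$ of $\{u\ge-\ell\}\in A$, where $A$ is a crossing event and $|\ell|<L$.
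\end{itemize}
Test functions are increasing and depend on a bounded region. The only other property we use is that a box can be opened or closed by acting on a $k$-dimensional set.

\begin{lemma}[Skeletons]\label{lem:skeleton}
For every test function $F$ and every box $B$ there is a set $\Sigma\subset B\cap\Z^d$ with the following properties, where $Q_\Sigma=\bigcup_{z\in\Sigma}Q_z\subset B$.
\begin{enumerate}
\item[(S1)] $|\Sigma\cap(y+\Lambda_t)|\le C_0t^k$ for all $y\in\R^d$ and $t\ge1$.
\item[(S2)] If $u'\ge u$ outside $B$ and $u'\ge L$ on $Q_\Sigma$, then $F(u')\ge F(u)$.
\item[(S3)] If $u'\le u$ outside $B$ and $u'\le-L$ on $Q_\Sigma$, then $F(u')\le F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=d$ take $\Sigma=B\cap\Z^d$. Now let $k=d-1$ and $B=x+[-r,r)^d$, and set $B'=x+\Lambda_{r-1/2}$. Let $\mathcal H$ be the union of the hyperplanes in the definition of $A$ and those containing the faces of $B'$. Let $\Sigma$ index the unit cubes of $B$ that meet $\mathcal H$. Then (S1) holds, and $Q_\Sigma$ contains both $B\setminus B'$ and $B\cap\mathcal H$. Note also that every path from $S_1$ to $S_2$ has a subpath from $\partial S_1$ to $\partial S_2$.

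For (S3), such a subpath in $\{u'\ge-\ell\}$ avoids $Q_\Sigma$. It therefore starts outside $B$ and never enters $B$, so it lies in $\{u\ge-\ell\}$.

For (S2), let $P=B'\cap D$. This set is compact and convex, so $\partial P$ is path-connected, and $\partial P\subset\mathcal H$. Every point of $P\cap\mathcal H$ is joined to $\partial P$ by a segment in $P\cap\mathcal H$. Thus $P\cap\mathcal H$ is path-connected. Consider a path in $D\cap\{u\ge-\ell\}$ from $\partial S_1$ to $\partial S_2$. Its points outside $B'$ belong to $\{u'\ge-\ell\}$. If it meets $B'$, its first and last points in $B'$ belong to $P\cap\mathcal H$, and we join them inside this set.
\end{proof}

A \emph{model at scale $N$} is a field $f_M^\eps+T$, with $M\in\{N,2N\}$, $\eps\in[0,1]$ and $T$ a $\frac12$-noise. Its Gaussian part at $x$ depends only on $W$ in $x+\Lambda_{N+1}$. We tile $\R^d$ by the boxes $B_x=x+[-N,N)^d$, $x\in2N\Z^d$. The next proposition turns a comparison that holds with high probability in one box into an exact global one.

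\begin{proposition}[Local to global]\label{prop:global}
There are $K$ and $N_1$ such that the following holds for all integers $N\ge N_1$. Let $u,u'$ be two models at scale $N$, built from the same $W$ and from independent noises. Let $s\ge0$, and suppose that
\begin{equation}\label{eq:hyp}
\P[u\le u'+s\text{ on }B_x]\ge1-e^{-KL^2N^k}\qquad\text{for all }x\in2N\Z^d.
\end{equation}
Then, for every test function $F$ and every $t$ with $-L\le t\le L-s-\frac1N$,
\[\E F(u+t)\le\E F\big(u'+t+s+\tfrac1N\big).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t_M=CLM^{k/2}\sigma_M$. By \eqref{eq:local} and a union bound, for a suitable $C$,
\[\P\Big[\sup_{x+\Lambda_M}|f_{2M}-f_M|>t_M\Big]\le\tfrac12e^{-KL^2M^k}.\]
Let $N_j=2^jN$ and $s_j=t_{N_j}+2/N_j$. Since $\bar q$ is non-increasing,
\[\sum_{j\ge0}s_j\le CL\int_{N/8}^\infty\bar q(r)\,r^{\frac{d+k}2-1}\,dr+\frac4N\le\frac{\eta L}2\]
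once $N\ge N_0$, where $N_0\ge N_1$ does not depend on $L$.

Set $u_0=f_N^\eps+T$, and $u_j=f_{N_j}$ for $j\ge1$. The field $f_N$ is stationary and continuous. So, for $\eps$ and $\delta$ small, the probability that $|u_0-f_N|>1/N$ somewhere in $B_x$ is at most $\frac12e^{-KL^2N^k}$, uniformly in $x$. Hence \eqref{eq:hyp} holds at scale $N_j$ with $s=t_{N_j}+1/N_j$, both for $(u_j,u_{j+1})$ and for $(u_{j+1},u_j)$. Repeated use of Proposition~\ref{prop:global} gives, for every $J$,
\[\E F(u_0-\eta L)\le\E F\big(u_J-\tfrac{\eta L}2\big),\qquad\E F\big(u_J+\tfrac{\eta L}2\big)\le\E F(u_0+\eta L).\]
With probability tending to one as $J\to\infty$, we have $|u_J-f|\le\eta L/2$ on the region on which $F$ depends. Therefore $\E F(u_0-\eta L)\le\E F(f)\le\E F(u_0+\eta L)$.
\end{proof}

To prove the proposition we replace $u$ by $u'$ one box at a time, and compensate for each replacement by a summable sprinkling, as in \cite{Sev21}. For $x\in2N\Z^d$ let
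\[\tau_x(y)=\frac{c_d}N\Big(1+\frac{|y-x|_\infty}N\Big)^{-d-1},\]
with $c_d>0$ so small that $\sum_x\tau_x\le1/N$. A \emph{hybrid} is a field $v=G+T+w$, where $G+T$ coincides with $u$ on some boxes of the tiling and with $u'$ on the others, and $w$ is a deterministic function with $|w|\le L$. Here $G$ is the Gaussian part and $T$ is the noise.

Given $v$ and $x$, put $r_n=(3n+4)N$ and $B^n=x+[-r_n,r_n)^d$. Let $v^{n,\pm}$ be equal to $\pm\infty$ on $B^n$ and to $v$ elsewhere, and define
\[\Delta_n=F(v^{n,+})-F(v^{n,-}),\qquad p_n=\E\Delta_n.\]
Then $0\le\Delta_n\le\Delta_{n+1}\le1$. Moreover, $\Delta_n$ depends only on $T$ outside $B^n$ and on $W$ outside the interior of $x+\Lambda_{r_n-N-1}$.

\begin{lemma}[Pivotality]\label{lem:pivot}
There are $K$ and $N_1$ such that for all $N\ge N_1$, every hybrid $v$, every $x\in2N\Z^d$ and every test function $F$,
\[e^{-KL^2N^k}p_0\le\gamma:=\E[F(v+\tau_x)-F(v)].\]
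\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $B_{x_1},\dots,B_{x_I}$ cover the region on which $F$ depends. Define
\[v_i=t+\sum_{j\le i}\tau_{x_j}+\begin{cases}u'+s&\text{on }B_{x_1}\cup\dots\cup B_{x_i},\\u&\text{elsewhere,}\end{cases}\]
and $\tilde v_i=v_i-\tau_{x_i}$. Then $\tilde v_i$ is a hybrid that agrees with $v_{i-1}$ outside $B_{x_i}$.

Let $H_i$ be the event that the inequality $u\le u'+s$ fails somewhere in $B_{x_i}$. Outside $H_i$ we have $v_{i-1}\le\tilde v_i$. Thus
\[F(v_{i-1})-F(\tilde v_i)\le1_{H_i}\Delta_0,\]
where $\Delta_0$ is defined from $\tilde v_i$ and $x_i$. The event $H_i$ depends on the noises in $B_{x_i}$ and on $W$ in $x_i+\Lambda_{2N+1}$, so it is independent of $\Delta_0$. By \eqref{eq:hyp} and Lemma~\ref{lem:pivot},
\[\E F(v_{i-1})\le\E F(\tilde v_i)+e^{-KL^2N^k}p_0\le\E F(v_i).\]
Finally, $v_0=u+t$ and $F(v_I)\le F(u'+t+s+\frac1N)$.
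\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Fix $n\ge0$, and let $\Sigma$ be the skeleton of $B^n$. By (S1), $|\Sigma|\le C_0r_n^k$.

\medskip\noindent\textbf{Step 1: monotone shifts.}
By Assumption~\ref{ass}(ii), we can choose $g=C1_{\Lambda_{R_0}}$ and $N_1\ge R_0+2$ such that $(q_1\chi(\cdot/M))\star g\ge1$ on $\Lambda_1$ for all $M\ge N_1$. Put $g_z=g(\cdot-z)$. Shifting $W_1$ by $g_z$ adds to $G$ a deterministic function $\varphi_z$ with
\begin{equation}\label{eq:bump}
1_{Q_z}\le\varphi_z\le C_11_{z+\Lambda_{2N}}.
\end{equation}

\medskip\noindent\textbf{Step 2: the cost of the surgery.}
For $z\in\Sigma$ define
\[M_z=\sup_{Q_z}|G|+|W_1(g_z)|,\qquad\alpha_z=\lceil2L+M_z\rceil,\qquad\mathcal Z=\sum_{z\in\Sigma}\alpha_z^2.\]
We claim that there are $c_1>0$ and $C_2\ge1$ such that
\begin{equation}\label{eq:tail}
\P[\mathcal Z>b]\le e^{-c_1b}\qquad\text{for all }b\ge C_2L^2r_n^k,
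\end{equation}
and such that these values of $b$ also satisfy $b\ge|\Sigma|$.

Shifting $W$ by $h\in L^2$ changes $M_z$ by at most $\sum_{j\ge0}\beta_j\int_{z+\Lambda_{2^j}}|h|$, where $\beta_j=C\bar q(2^{j-2})$ for large $j$ and $\beta_j=C$ for the remaining ones. By Cauchy--Schwarz and (S1), for $t\ge1$,
\[\sum_{z\in\Sigma}\Big(\int_{z+\Lambda_t}|h|\Big)^2\le(2t)^d\,C_0t^k\,\|h\|_2^2.\]
Assumption~\ref{ass}(i) gives $\sum_j\beta_j2^{j(d+k)/2}<\infty$. Hence $\|M\|:=(\sum_zM_z^2)^{1/2}$ is a Lipschitz function of $W$ along $L^2$, with constant at most $C$. By \eqref{eq:sup}, its mean is at most $C|\Sigma|^{1/2}$. Since $\mathcal Z^{1/2}\le3L|\Sigma|^{1/2}+\|M\|$, Gaussian concentration proves \eqref{eq:tail}.

The variable $\mathcal Z$ depends only on $W$ in $x+\Lambda_{r_n+N+1}$, so it is independent of $\Delta_{n+1}$. Therefore
\begin{equation}\label{eq:bad}
\E[\Delta_n1_{\mathcal Z>b}]\le\E[\Delta_{n+1}1_{\mathcal Z>b}]\le e^{-c_1b}p_{n+1}.
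\end{equation}

\medskip\noindent\textbf{Step 3: the surgery.}
Fix $b\ge C_2L^2r_n^k$, and a vector $a=(a_z)_{z\in\Sigma}$ of positive integers with $|a|^2\le b$. The number of such vectors is at most $e^b(\sum_{j\ge1}e^{-j^2})^{|\Sigma|}\le e^b$. Put
\[g_a=\sum_za_zg_z,\qquad h_a=\sum_za_z\varphi_z\ge0.\]
Let $U$ be the event that $T$ vanishes on $Q_\Sigma$. It is independent of $(W,\Delta_n)$, and $\P[U]\ge2^{-|\Sigma|}\ge e^{-b}$.

On $U\cap\{\alpha=a\}$, \eqref{eq:bump} gives $v+h_a\ge L$ and $v-h_a\le-L$ on $Q_\Sigma$. By (S2) and (S3), $\Delta_n\le F(v+h_a)-F(v-h_a)$ on this event. Hence
\begin{equation}\label{eq:fixed}
\E[\Delta_n1_{\alpha=a}]\le e^b\,\E\big[1_{\alpha=a}\big(F(v+h_a)-F(v-h_a)\big)\big].
\end{equation}

The function $h_a$ is bounded by $C_1b$ and supported in $x+\Lambda_{r_n+2N}$. On that set $\tau_x\ge cN^{-1}(3n+7)^{-d-1}$. Since $b\ge r_n\ge\max(N,3n+4)$, there is an integer $J\le Cb^{d+3}$ with $h_a/J\le\tau_x$. Set
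\[X(W)=F(v+h_a/J)-F(v)\ge0,\]
so that $\E X\le\gamma$. With all shifts acting on $W_1$, we can write
\[F(v+h_a)-F(v-h_a)=\sum_{j=-J}^{J-1}X\big(W+\tfrac jJg_a\big).\]
We have $\|g_a\|_2^2\le Cb$, and on $\{\alpha=a\}$ we have $|W_1(g_a)|\le\sum_za_z^2\le b$. Applying \eqref{eq:CM} conditionally on $T$ gives
\[\E\big[1_{\alpha=a}X\big(W+\tfrac jJg_a\big)\big]\le e^{Cb}\gamma.\]
Insert this in \eqref{eq:fixed}, sum over $j$ and $a$, and add \eqref{eq:bad}. We obtain
\begin{equation}\label{eq:recursion}
p_n\le e^{C_3b}\gamma+e^{-c_1b}p_{n+1}\qquad\text{for all }n\ge0\text{ and }b\ge C_2L^2r_n^k.
\end{equation}

\medskip\noindent\textbf{Step 4: iteration.}
Let $\theta=c_1/(2C_3)$ and $\lambda_n=KL^2N^k(1+\theta)^n$. For $K$ large, the value $b=\lambda_n/(2C_3)$ is allowed in \eqref{eq:recursion} for every $n$, because $(1+\theta)^n$ grows faster than $(3n+4)^k$. Multiplying \eqref{eq:recursion} by $e^{-\lambda_n}$ gives
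\[e^{-\lambda_n}p_n\le e^{-\lambda_n/2}\gamma+e^{-\lambda_{n+1}}p_{n+1}.\]
As $p_n\le1$, iteration yields $e^{-\lambda_0}p_0\le\gamma\sum_{n\ge0}e^{-\lambda_n/2}$. The sum is at most one if $K$ is large enough.
\end{proof}

\section{Bernoulli domination and spectral comparison}

\subsection{Large values of Gaussian vectors}

We need Harg\'e's inequality \cite{Har04}. If $\mu$ is a centered Gaussian measure on $\R^n$, $\psi$ is even and log-concave, and $\Theta\ge0$ is convex, then
\begin{equation}\label{eq:harge}
\int\Theta\psi\,d\mu\le\int\Theta\,d\mu\int\psi\,d\mu.
\end{equation}
Weakening the information in a random set by auxiliary randomness, as we do next, is also the starting point of \cite{LSS97}. Here log-concavity takes the place of finite dependence.

\begin{lemma}\label{lem:vector}
Let $X=(X_1,\dots,X_n)$ be a centered Gaussian vector in a direct sum of separable Hilbert spaces. Suppose that its covariance operator is at most the identity, and that $\E|X_i|^2\le1$ for all $i$. Then $\{i:|X_i|>M\}$ is dominated by a Bernoulli set with parameter $1\wedge2e^{-M^2/8}$.
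\end{lemma}

\begin{proof}
By projection and monotone convergence, we may assume that all the spaces have finite dimension. Write $X=AY$, with $Y$ standard Gaussian and $\|A\|\le1$. Let
\[\pi(x)=\min\big(1,e^{(|x|^2-M^2)/8}\big).\]
Given $X$, let $\sigma_1,\dots,\sigma_n$ be independent Bernoulli variables with parameters $\pi(X_1),\dots,\pi(X_n)$. Then $|X_i|>M$ implies $\sigma_i=1$.

Fix $i$, condition on a value of $(\sigma_j)_{j\ne i}$ of positive probability, and let $S=\{j\ne i:\sigma_j=1\}$. The conditional law of $Y$ is proportional to $\psi\,d\mu$, where
\begin{align*}
d\mu&\propto\exp\Big(-\tfrac12|Y|^2+\tfrac18\sum_{j\in S}|X_j|^2\Big)\,dY,\\
\psi&=\prod_{j\in S}\min\big(e^{-|X_j|^2/8},e^{-M^2/8}\big)\prod_{j\notin S\cup\{i\}}\big(1-\pi(X_j)\big).
\end{align*}
The function $1-\pi$ is concave on the ball where it is positive. Hence $\psi$ is even and log-concave. The measure $\mu$ is centered Gaussian with covariance at most $\frac43$ times the identity. Under $\mu$, the eigenvalues $\lambda_l$ of the covariance of $X_i$ therefore sum to at most $\frac43$. By \eqref{eq:harge},
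\[\P[\sigma_i=1\mid(\sigma_j)_{j\ne i}]\le e^{-M^2/8}\int e^{|X_i|^2/8}\,d\mu=e^{-M^2/8}\prod_l\big(1-\tfrac{\lambda_l}4\big)^{-1/2}\le2e^{-M^2/8}.\]
The same bound holds given $(\sigma_j)_{j<i}$, and sampling the $\sigma_i$ in order gives the domination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernoulli}]
Let $\nu=\lfloor d/2\rfloor+1$, and view $X_z=f|_{Q_z}$ as an element of the Sobolev space $H^\nu$ of the open cube. Then $\sup_{Q_z}|f|\le C|X_z|$. Since $2\nu\le d+2$,
\[\E|X_z|^2\le C\int(1+|\xi|)^{2\nu}\rho(\xi)\,d\xi\le C.\]
An element $h$ of the Cameron--Martin space of $f$ has the form $h(x)=\int e^{i\xi\cdot x}\phi(\xi)\rho(\xi)\,d\xi$, and its squared norm is $\int|\phi|^2\rho$. Consequently
\[\sum_z\|h\|_{H^\nu(Q_z)}^2\le C\int(1+|\xi|)^{2\nu}|\phi|^2\rho^2\le C\int|\phi|^2\rho.\]
So any finite family of the $X_z$ has covariance operator at most $C$ times the identity. Rescale and apply Lemma~\ref{lem:vector}. Domination on all finite sets implies domination on $\Z^d$.
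\end{proof}

Let $Y$ be a stationary Gaussian field whose spectral density has $\|\cdot\|_*$-norm at most $D$. By Theorem~\ref{thm:bernoulli} and scaling, there is a coupling in which
\begin{equation}\label{eq:small}
|Y|\le s+T_\delta\quad\text{everywhere},\qquad\delta=1\wedge2e^{-cs^2/D}.
\end{equation}
If $Y$ is independent of another field, the pair $(Y,T_\delta)$ can be taken independent of that field.

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
We normalize the Fourier transform so that $p\star W$ has spectral density $|\hat p|^2$. Let $q_1$ be a small multiple of $|b|^2$, where $\hat b\not\equiv0$ is smooth and supported in a small ball around the origin. Then $q_1\ge0$ is a Schwartz function, and we can arrange that $|\hat q_1|^2\le\rho$.

The function $\rho-|\hat q_1|^2$ is continuous, even and non-negative. Approximate its square root from below by a smooth, even, compactly supported function $\hat q_2\ge0$. In this way we can make
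\[D=\big\|\rho-|\hat q_1|^2-|\hat q_2|^2\big\|_*\]
as small as we wish. In law, $f=f'+Y$, where $f'=q_1\star W_1+q_2\star W_2$, and $Y$ is independent of $f'$ with spectral density of norm $D$.

For $D$ small, \eqref{eq:small} gives $|Y|\le\frac s2+T_\delta$. The field $f'$ satisfies Assumption~\ref{ass} with $k=d$. By Theorem~\ref{thm:main}(a),
\[f'_N-\tfrac s2\preceq_{L+1}f'\preceq_{L+1}f'_N+\tfrac s2\]
for $N$ large. Take $\tilde f=f'_N$.
\end{proof}

\subsection{Positively correlated fields}

From now on, constants may depend on $A$ and $d$. For fields in $\mathcal P_A$, a Bernoulli noise can be absorbed by a change of level, with uniform constants. The proof is a differential inequality in the spirit of \cite{AG91}. It uses positive association \cite{Pit82} and a covariance bound of the type introduced by Newman \cite{New80}, in place of a local surgery.

\begin{lemma}\label{lem:absorb}
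There is $C_4$ such that the following holds. Let $f\in\mathcal P_A$, $L\ge1$, $|t|\le2L$, $s\le L$ and $\delta\le se^{-C_4L^2}$. Then
\[f+t+T_\delta\preceq_Lf+t+s\qquad\text{and}\qquad f+t-s\preceq_Lf+t-T_\delta.\]
\end{lemma}

\begin{proof}
Since $f$ and $-f$ have the same law, we only prove the first relation. By approximation, it suffices to consider a smooth increasing function $F$ of $u(x_1),\dots,u(x_n)$ with $\partial_iF=0$ when $|u(x_i)|\ge L$. Put $\Phi(t,\delta)=\E F(f+t+T_\delta)$. We show that
\begin{equation}\label{eq:diff}
\partial_\delta\Phi\le e^{C_4L^2}\partial_t\Phi\qquad\text{for }|t|\le3L,\ \delta\le\tfrac12.
\end{equation}
The lemma then follows by integrating along the segment from $(t,\delta)$ to $(t+\delta e^{C_4L^2},0)$.

Fix $z$, and let
\[V=\min\Big(1,\big(\inf_{Q_z}f-4L\big)_+\Big).\]
The covariance is non-negative and Lipschitz, and $\kappa(0)\ge1/A$. So $h=C\kappa\star1_{z+\Lambda_2}$ is at least $1$ on $Q_z$ and has bounded Cameron--Martin norm. Shifting $f$ by $CLh$ shows that $\E V\ge e^{-CL^2}$.

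Condition on the noise outside $Q_z$. Let $F_0$ and $F_1$ be the values of $F(f+t+T_\delta)$ when the noise on $Q_z$ is set to $0$ and to $+\infty$ respectively. On $\{V>0\}$ we have $F_1=F_0$. Both $F_1$ and $V$ are increasing in $f$, so by \cite{Pit82},
\[\E F_1\,\E V\le\E[F_1V]=\E[F_0V]=\E F_0\,\E V+\operatorname{Cov}(F_0,V).\]
The function $V$ is increasing and $1$-Lipschitz for the supremum norm on $Q_z$. Approximate it by smooth functions of finitely many values, with non-negative partial derivatives whose sum is at most one. The Gaussian covariance identity then gives
\[\operatorname{Cov}(F_0,V)\le\sum_i\sup_{y\in Q_z}\kappa(x_i-y)\,\E[\partial_iF_0].\]
Now average over the noise. As $\delta\le\frac12$, we have $\E[\partial_iF_0]\le2\E[\partial_iF(f+t+T_\delta)]$. Russo's formula reads $\partial_\delta\Phi=\sum_z\E[F_1-F_0]$, and $\sum_z\sup_{y\in Q_z}\kappa(x_i-y)\le2^dA$. This proves \eqref{eq:diff}.
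\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(a) Let $Y$ and $\tilde Y$ be independent of $f$ and $\tilde f$, with spectral densities $(\tilde\rho-\rho)_+$ and $(\rho-\tilde\rho)_+$. Then $f+Y$ and $\tilde f+\tilde Y$ have the same law. Put $s=\eta L/4$ and $\delta=2e^{-cs^2/D}$. If the constant in the definition of $\eta$ is large and $D$ is small, then $\eta\le1$ and $\delta\le se^{-C_4L^2}$ for all $L\ge1$. For $|t|\le L$, \eqref{eq:small} and Lemma~\ref{lem:absorb} give
\begin{align*}
f+t-2s&\preceq_Lf+t-s-T_\delta\preceq_Lf+Y+t,\\
\tilde f+\tilde Y+t&\preceq_L\tilde f+t+s+T_\delta\preceq_L\tilde f+t+2s.
\end{align*}
Taking $t=2s$ yields $f\preceq_L\tilde f+\eta L$. Exchanging the two fields and taking $t=-2s$ yields the other inequality.

(b) Let $\theta=b\star\check b$, where $b\ge0$ is smooth and compactly supported with $\|b\|_2=1$. The function $\kappa_N=\kappa\,\theta(\cdot/N)$ is a compactly supported covariance, with $0\le\kappa_N\le\kappa$ and $\kappa_N(0)=\kappa(0)$. Its spectral density $\rho_N$ is the convolution of $\rho$ with a Schwartz approximate identity. Since $\kappa$ is integrable, $\rho$ is continuous. Together with the decay of $\rho$, this gives $\|\rho_N-\rho\|_*\to0$. Apply (a) in $\mathcal P_{2A}$.

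(c) Let $m(R)=\int_{\Lambda_R}\kappa$. It tends to infinity and is $O(R^d)$, so $m(4R)\le4^{d+1}m(R)$ along a sequence $R\to\infty$. For $M>0$, the function $h=M\kappa\star1_{\Lambda_{2R}}/m(R)$ is at least $M$ on $\Lambda_R$. Along that sequence, its squared Cameron--Martin norm satisfies
\[\|h\|^2\le M^2(4R)^d\,\frac{m(4R)}{m(R)^2}=o(R^d).\]
Let $p=\inf_z\P[z\in\omega]$, and let $A_R$ be the decreasing event that a set contains at most a fraction $p/2$ of $\Lambda_R\cap\Z^d$. For a large fixed $M$, Markov's inequality gives $\P[\{f-h\ge-\ell\}\in A_R]\ge\frac12$. By the Cameron--Martin formula and Cauchy--Schwarz,
\[\P[\cE(\ell)\in A_R]\ge\tfrac14e^{-\|h\|^2}=e^{-o(R^d)}.\]
On the other hand, $\Z^d$ splits into finitely many classes on each of which $\omega$ is independent. Hoeffding's inequality then gives $\P[\omega\in A_R]\le C'e^{-c'R^d}$, with constants depending on $\omega$. Hence $\cE(\ell)$ does not dominate $\omega$.
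\end{proof}

\end{document}
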